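\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{cor*}{Corollary}
\theoremstyle{remark}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{exam*}{Example}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
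\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\U}{\mathrm U}
\newcommand{\pair}[2]{\langle #1,#2^\vee\rangle}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[PBW filtration and fusion products]
{PBW filtration and fusion products for classical Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin, Fourier and Littelmann found defining relations for the PBW graded
modules $\gr V(\la)$ in types ${\tt A}_n$ and ${\tt C}_n$. We prove that the same
relations define $\gr V(\la)$ for every classical simple Lie algebra and every
dominant weight $\la$. This follows from a stronger result: the conjectured
presentation of the fusion product $V(\la)*V(\mu)$ holds for all $\la,\mu$ in the
classical types and in type ${\tt G}_2$. As an application we obtain the Schur
positivity conjecture of Chari, Fourier and Sagaki for pairs of weights in these types.
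\end{abstract}
\maketitle

\section*{Introduction}
Let $\g=\n^+\oplus\h\oplus\n^-$ be a complex simple Lie algebra, with root vectors
$e_\al\in\n^+$ and $f_\al\in\n^-$ for $\al>0$. The irreducible module $V(\la)$ with highest
weight vector $v_\la$ carries the PBW filtration
\[
V(\la)_d=\mathrm{span}\{x_1\cdots x_lv_\la:\ x_i\in\n^-,\ l\le d\}.
\]
Its associated graded space has the form $\gr V(\la)=S(\n^-)/I(\la)$.
The ideal $I(\la)$ is stable under the action $\circ$ of $\fb=\h\oplus\n^+$ on
$S(\n^-)\simeq S(\g/\fb)$, and it contains the powers $f_\al^{\pair\la\al+1}$.
Feigin, Fourier and Littelmann proved that these two facts determine $I(\la)$ in type
${\tt A}_n$ \cite{FFL1}, and later in type ${\tt C}_n$ \cite{FFL2}.
Our first result includes all orthogonal Lie algebras.

\begin{thmA}
Let $\g$ be of type ${\tt A}_n$, ${\tt B}_n$, ${\tt C}_n$, ${\tt D}_n$ or ${\tt G}_2$.
For every dominant integral weight $\la$,
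\[
I(\la)=S(\n^-)\Big(\U(\n^+)\circ\mathrm{span}\{f_\al^{\pair\la\al+1},\ \al>0\}\Big).
\]
\end{thmA}

Theorem A is a limiting case of a statement about two weights.
Let $xt^k\in\g[t]=\g\otimes\C[t]$ act on $V(\la)\otimes V(\mu)$ by
$c_1^k\,x\otimes1+c_2^k\,1\otimes x$, where $c_1\ne c_2$. The vector $v_\la\otimes v_\mu$ is
cyclic, so the degree in $t$ induces a filtration. The associated graded module is the
{\it fusion product} $V(\la)*V(\mu)$ of B.~Feigin and Loktev \cite{FL}.
Let $F(\la,\mu)$ be the module over $\g[t]/t^2\g[t]$ generated by a vector $v$ with the relations
\begin{gather*}
\n^+v=0,\qquad (\fb t)v=0,\qquad hv=(\la+\mu)(h)v\quad(h\in\h),\\
f_\al^{\pair{\la+\mu}\al+1}v=0,\qquad
(f_\al t)^{\min\{\pair\la\al,\pair\mu\al\}+1}v=0\quad(\al>0).
\end{gather*}

\begin{thmB}
Let $\g$ be as in Theorem A. For all dominant integral weights $\la,\mu$ there is an
isomorphism of graded $\g[t]$-modules $F(\la,\mu)\simeq V(\la)*V(\mu)$.
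\end{thmB}

This presentation was conjectured by E.~Feigin, see \cite[Conjecture 2.3]{FlFL} and
\cite{Fo}. It implies the following statement, conjectured by Chari, Fourier and
Sagaki \cite{CFS}.

\begin{cor*}
Let $\g$ be as in Theorem A. Suppose that the dominant integral weights $\la,\mu,\la',\mu'$
satisfy $\la+\mu=\la'+\mu'$ and
\[
\min\{\pair\la\al,\pair\mu\al\}\le\min\{\pair{\la'}\al,\pair{\mu'}\al\}
\quad\text{for all }\al>0.
\]
Then $V(\la)*V(\mu)$ is a graded quotient of $V(\la')*V(\mu')$. In particular, the $\g$-module
$V(\la)\otimes V(\mu)$ is a direct summand of $V(\la')\otimes V(\mu')$.
\end{cor*}

We work throughout with dual spaces. In these terms Theorem A says that
$(\gr V(\la))^*$ consists of all polynomials on $\g/\fb$ which have degree at most
$\pair\la\al$ along each line whose direction lies in the Borel orbit of $f_\al$.

\begin{exam*}
Let $\g=\mathfrak{so}_m$ with $m\ge5$, and let $\la=k\om_1$. The polynomials in question
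depend on $m-2$ variables, which carry a nondegenerate quadratic form $q$. The condition is
that the degree along every isotropic line is at most $k$. The solutions are spanned by the
products $q^sf$ with $s+\deg f\le k$.
\end{exam*}

Let us compare our results with earlier work. Backhaus and Kus \cite{BK} proved Theorem A
for ${\tt G}_2$, and for ${\tt B}_n$ when $\la=k\om_i$ and either $i\le3$ or $n\le4$.
Its validity for all multiples of fundamental weights in type ${\tt B}_n$ is part of a
conjecture in \cite{BK}. Thus the new cases of Theorem A lie in types ${\tt B}_n$ and
${\tt D}_n$. Special cases of Theorem B are proved in \cite{Fo,Na} for type ${\tt A}_n$ and in
\cite{BaK} for rank two. In type ${\tt A}_n$ the ungraded part of the Corollary is due to
Speyer \cite{Sp}. The recent preprint \cite{DF} also deals with fusion products and Schur
positivity, and quotes Theorem A in types ${\tt A}_n$ and ${\tt C}_n$ from \cite{FFL1,FFL2}.
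We have seen only part of it. It may overlap with Theorem B and the Corollary, and we claim
no priority for these in types ${\tt A}_n$ and ${\tt C}_n$.

The proofs in \cite{FFL1,FFL2,BK} go through monomial bases. We use instead the blow-up
of the diagonal in $G/B\times G/B$. Its relevance to fusion products was observed by
Hague \cite{Ha}. In types ${\tt A}_n$ and ${\tt C}_n$, products of minors like those of
Section~\ref{sec:ineq} were used by Lauritzen and Thomsen \cite{LT,Th} to
construct Frobenius splittings of this blow-up, following a conjecture in \cite{LMP}.
The lifting argument of Section~\ref{sec:normal} is standard in birational geometry.
Section~\ref{sec:bound} adapts the geometric proof of the presentation of Demazure modules
\cite{Po}; it is close in spirit to Kato's work on semi-infinite Schubert varieties \cite{Ka}.

Two questions remain open. First, we do not settle the types ${\tt F}_4$, ${\tt E}_6$,
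${\tt E}_7$, ${\tt E}_8$. For every simple $\g$ we reduce Theorems A and B to one
inequality which involves only the weight $2\rho$, but we have verified this inequality
only in the types listed above. Second, we do not construct monomial bases of $\gr V(\la)$
in types ${\tt B}_n$ and ${\tt D}_n$.

Here is the plan of the paper. Section~\ref{sec:def} contains the dual formulation and the
statement of the inequality. The inequality is proved in Section~\ref{sec:ineq}, the
only place where the type of $\g$ matters. In Section~\ref{sec:normal} we deduce from it that
a certain graded algebra is finitely generated and normal. Section~\ref{sec:bound} provides
an estimate on poles in codimension one. Theorems A and B are proved in Section~\ref{sec:proof}.

\section{Definitions}\label{sec:def}
Let $G$ be the simply connected group with Lie algebra $\g$, and let $B=TU$ be the Borel
subgroup with Lie algebra $\fb$. We write $\al_i$ and $\om_i$, $1\le i\le n$, for the simple roots
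and the fundamental weights, and put
\[
\rho=\om_1+\dots+\om_n,\qquad X=G/B,\qquad \fa=\g/\fb\simeq\n^-,\qquad N=\dim X.
\]
Let $x_\al$ be the coordinates on $\fa$ dual to the $f_\al$.
Let $L_\la$ be the line bundle on $X$ whose space of sections is
\[
R(\la)=\{F\in\C[G]:\ F(gb)=\la(b)F(g)\text{ for }b\in B\}.
\]
For dominant $\la$ this is the space of functions $g\mapsto\ell(gv_\la)$ with
$\ell\in V(\la)^*$; otherwise it is zero. The anticanonical bundle of $X$ is $L_{2\rho}$.

The section given by $\ell$ vanishes to order at least $d$ at the point $eB$ if and only if
$\ell$ kills $V(\la)_{d-1}$. Its term of degree $d$ is then the polynomial
$y\mapsto\ell(y^dv_\la)/d!$ on $\fa$. Let $\gr R(\la)\subset\C[\fa]$ be the span of these leading
terms. For the usual pairing of $S(\fa)$ with $\C[\fa]$ we have $\gr R(\la)=I(\la)^\perp$.

\begin{dfn}
For dominant $\la$, let $A(\la)$ be the space of all $f\in\C[\fa]$ such that
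\[
\deg_s f(y+s\,bf_\al)\le\pair\la\al\qquad\text{for all } y\in\fa,\ b\in B,\ \al>0.
\]
\end{dfn}

The space $A(\la)$ is graded and $B$-stable. It is the orthogonal complement of the right-hand
side of Theorem A. So $\gr R(\la)\subset A(\la)$, and Theorem A asserts equality.

We now pass to two weights. For $d\in\Z$ let $R^d(\la,\mu)\subset R(\la)\otimes R(\mu)$ be the space of
sections vanishing to order at least $d$ along the diagonal of $X\times X$. For $d\ge0$ and
$\Phi\in R^d(\la,\mu)$ we define the {\it symbol} $\varphi=\sigma_d\Phi$ by
\[
\Phi(g\exp(zy),g)=z^d\varphi(g,y)+O(z^{d+1}),\qquad g\in G,\ y\in\g.
\]
It depends only on the class of $y$ in $\fa$, has degree $d$ in $y$, and satisfies
\begin{equation}\label{equiv}
\varphi(gb,y)=(\la+\mu)(b)\,\varphi(g,by),\qquad b\in B.
\end{equation}
In other words, it is a section of $S^d\Omega_X\otimes L_{\la+\mu}$. The kernel of $\sigma_d$ is
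$R^{d+1}(\la,\mu)$. Hence the span $\gr R(\la,\mu)$ of all symbols has the dimension of
$V(\la)\otimes V(\mu)$.

\begin{dfn}
Let $A(\la,\mu)$ be the space of all $\varphi\in\C[G\times\fa]$ which satisfy \eqref{equiv} and
have $\varphi(g,\cdot)\in A(\la)\cap A(\mu)$ for every $g\in G$.
\end{dfn}

Fixing either argument of $\Phi$, we see that a symbol satisfies
\begin{equation}\label{restr}
\varphi(g,\cdot)\in\gr R(\la)\cap\gr R(\mu).
\end{equation}
Thus $\gr R(\la,\mu)\subset A(\la,\mu)$. Our goal is to prove equality. The criterion for this
uses the spaces
\[
W(\la)=\{\varphi(1,\cdot):\ \varphi\in\gr R(\la,\la)\}\subset\C[\fa].
\]

\begin{lem}\label{W}
For dominant $\la$ the space $W(\la)$ is graded, contains $1$, and is stable under $B$ and under
translations of $\fa$. Moreover, $W(\la)W(\mu)\subset W(\la+\mu)$.
\end{lem}
\begin{proof}
Symbols are multiplicative and $G$-equivariant, so only the translations need an argument.
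Let $\Phi\in R^d(\la,\la)$ and $x\in\g$. The derivative of $\Phi(\exp(sx)g_1,g_2)$ at $s=0$ lies in
$R^{d-1}(\la,\la)$. Its symbol at $g=1$ is the derivative of $\sigma_d\Phi(1,\cdot)$ in the
direction $x$. So $W(\la)$ is closed under derivatives, hence under translations.
\end{proof}

Let $w=\ord_D$ be a divisorial valuation of the field $\C(\fa)$. Here $D$ is a prime divisor on
a smooth variety birational to $\fa$, and it may lie at infinity. Let $dx$ be the
volume form $\bigwedge_\al dx_\al$. We put
\[
\pi(f)=-w(f),\qquad a(w)=1+\ord_D(dx),\qquad \delta_\la(w)=\max_{f\in W(\la)}\pi(f).
\]
So $\pi(f)$ is the order of the pole of $f$, and $\pi(0)=-\infty$. The inequality we need is
\begin{equation}\label{star}
a(w)+\delta_{2\rho}(w)>0\quad\text{for every divisorial valuation $w$ of }\C(\fa).\tag{$*$}
\end{equation}

The rest of the paper is devoted to the following two theorems and their consequences.

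\begin{thm}\label{ineq}
The inequality \eqref{star} holds in types ${\tt A}_n$, ${\tt B}_n$, ${\tt C}_n$, ${\tt D}_n$
and ${\tt G}_2$.
\end{thm}

\begin{thm}\label{crit}
Let $\g$ be any simple Lie algebra satisfying \eqref{star}. Then
$\gr R(\la,\mu)=A(\la,\mu)$ for all dominant $\la,\mu$.
\end{thm}

\section{The inequality}\label{sec:ineq}
We bound $a(w)$ from below by choosing suitable coordinates on $\fa$.

\begin{lem}\label{jac}
If $h_1,\dots,h_N\in\C[\fa]$ have nonzero Jacobian determinant $\Jac$, then
$a(w)+\pi(h_1\cdots h_N/\Jac)\ge0$.
\end{lem}
\begin{proof}
The form $\bigwedge_i dh_i/h_i=(\Jac/h_1\cdots h_N)\,dx$ has at most a simple pole along $D$.
\end{proof}

The group $\fa\rtimes B$ preserves each $W(\la)$, and it preserves $dx$ up to scalars.
So in proving \eqref{star} we may replace $w$ by a general translate under this group.
For each $f$ in a prescribed finite set of polynomials, $\pi(f)$ is then the maximum of $\pi$
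on the span of the orbit of $f$. Indeed, the elements with a smaller pole form a proper subspace of
this span. In particular, since $\fa^*\simeq\n^+$ as a $B$-module, we may assume:
\begin{itemize}
\item[(G1)] $\pi(x_\al)\ge\pi(x_\beta)\ge0$ whenever $\al\le\beta$ in the usual order on positive roots;
\item[(G2)] $\pi(f)\ge\pi(f')$ if $f$ is one of the minors below and $f'$ is an iterated
partial derivative of $f$.
\end{itemize}
If no $x_\al$ has a pole, then $dx$ is regular along $D$, so $a(w)\ge1$ and \eqref{star} holds.
We assume from now on that some $x_\al$ has a pole.

Let $\C^m$ be the natural representation. Thus $m=n+1$, $2n+1$, $2n$, $2n$, $7$ in types
${\tt A}_n$, ${\tt B}_n$, ${\tt C}_n$, ${\tt D}_n$, ${\tt G}_2$ respectively. Choose a basis
$v_1,\dots,v_m$ of vectors of weights $\ve_1,\dots,\ve_m$ in which $B$ is upper triangular.
Outside type ${\tt A}_n$ there is an invariant bilinear form, which pairs $v_i$ with $v_{m+1-i}$.
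When it is symmetric we normalize the basis by $(v_i,v_{m+1-i})=1$.

For $i+j\le m$ we define a linear function $y_{ij}$ of $y\in\fa$. In type ${\tt A}_n$ it is the
coefficient of $v_{m+1-j}$ in $yv_i$. In the other types it is $(yv_i,v_j)$, which is the same
coefficient up to a nonzero factor depending on $j$. We have $y_{ij}=y_{ji}$ in type ${\tt C}_n$,
and $y_{ij}=-y_{ji}$ in types ${\tt B}_n$, ${\tt D}_n$, ${\tt G}_2$.
Let $r=n-1$ in type ${\tt D}_n$ and $r=n$ otherwise. For $1\le k\le r$ put
\[
W_k=W(\ve_1+\dots+\ve_k),\qquad \delta_k=\max_{f\in W_k}\pi(f).
\]

\begin{lem}\label{minors}
All minors of the matrix $(y_{ij})_{i\le k,\,j\le m-k}$ lie in $W_k$. If the form is symmetric,
then $W_k$ also contains
\[
q_k=\sum_{k<j\le m-k}y_{kj}\,y_{k,m+1-j}.
\]
\end{lem}
\begin{proof}
The coordinates of $u(g)=gv_1\wedge\dots\wedge gv_k$ lie in $R(\ve_1+\dots+\ve_k)$.
For a subset $I\subset\{1,\dots,k\}$ of size $s$, let $u_I(g)\in\Lambda^s\C^m$ be the contraction of $u(g)$
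with the dual basis vectors $v_i^*$, where $i\le k$ and $i\notin I$. It is a combination, with
regular coefficients, of $s$-fold wedge products of $gv_1,\dots,gv_k$.
Therefore $u_I(g_1)\wedge u(g_2)$ vanishes to order $s$ along the diagonal. Its symbol at $g=1$ is
$\pm\big(\bigwedge_{i\in I}yv_i\big)\wedge v_1\wedge\dots\wedge v_k$.
The coordinates of this vector are the minors with row set $I$.

Now let the form be symmetric and let $I=\{k\}$. The vector $u_I(g)$ is isotropic, so
\[
-2\big(u_I(g_1),u_I(g_2)\big)=\big(u_I(g_1)-u_I(g_2),\,u_I(g_1)-u_I(g_2)\big).
\]
Hence this section vanishes to order two along the diagonal. For $y\in\n^-$ we have
$u_I(\exp zy)=\pm\exp(zy)v_k$. So the symbol at $g=1$ is $(yv_k,yv_k)=q_k$.
\end{proof}

Suppose that $\g$ is classical. Let $\Sigma$ be the set of pairs $(i,j)$ with $i+j\le m$,
where we also require $i\le j$ in type ${\tt C}_n$ and $i<j$ in types ${\tt B}_n$, ${\tt D}_n$.
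The $y_{ij}$ with $(i,j)\in\Sigma$ are the coordinates $x_\al$, up to scalars.
Let $\Delta_{ij}$ be the minor of size $\min\{i,j\}$ with consecutive rows ending at $i$ and
consecutive columns ending at $j$. We put $\Delta_{ij}=1$ if $ij=0$. For $(i,j)\in\Sigma$,
\[
\Delta_{ij}=y_{ij}\Delta_{i-1,j-1}+(\text{a polynomial in lexicographically earlier coordinates}).
\]
So the Jacobian matrix of these $N$ minors is triangular, and its determinant is
$\prod_\Sigma\Delta_{i-1,j-1}\ne0$. In Lemma~\ref{jac} all minors with $i+j\le m-2$ cancel, and we get
\begin{equation}\label{F}
a(w)+\pi(F)\ge0,\qquad\text{where } F=\prod_{k=1}^rP_k\prod_{k=1}^{n-1}Q_k,
\end{equation}
with $P_k=\Delta_{k,m-k}$ and $Q_k=\Delta_{k,m-k-1}$. Both $P_k$ and $Q_k$ lie in $W_k$.
It remains to make the inequality strict.

\begin{proof}[Proof of Theorem~\ref{ineq}]
{\it Types ${\tt A}_n$ and ${\tt C}_n$.} Here $W_k=W(\om_k)$, and $Q_k$ lies in $W_{k+1}$ as
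well as in $W_k$. By (G1) some $x_{\al_i}$ has a pole, and $x_{\al_i}\in W_i$.
Regard $Q_k$ as an element of $W_k$ for $k<i$ and of $W_{k+1}$ for $k\ge i$.
This shows that $x_{\al_i}F\in W(2\rho)$. Hence $\delta_{2\rho}(w)>\pi(F)\ge-a(w)$.

\smallskip
{\it Types ${\tt B}_n$ and ${\tt D}_n$.} The weight $\ve_1+\dots+\ve_k$ is $\om_k$ for $k<r$.
For $k=r$ it is $2\om_n$ in type ${\tt B}_n$ and $\om_{n-1}+\om_n$ in type ${\tt D}_n$.
So $F\in W(2\rho)$. Suppose that \eqref{star} fails for $w$. By \eqref{F},
\begin{equation}\label{tight}
\pi(F)=\delta_{2\rho}(w)=-a(w).
\end{equation}
Replacing a factor $P_k$ or $Q_k$ of $F$ by any element of $W_k$ gives an element of $W(2\rho)$.
Therefore $\pi(P_k)=\delta_k$ and $\pi(Q_k)=\delta_k$ for all factors of $F$.

Let $h$ be minimal such that $y_{hj}$ has a pole for some $(h,j)\in\Sigma$, and put
$c=\max_j\pi(y_{hj})>0$. The entries in the rows above row $h$ have no poles.
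Expanding $P_h$ along its last row gives
\begin{equation}\label{qbound}
\pi(q_h)\le\delta_h=\pi(P_h)\le c.
\end{equation}
We claim that the middle entries of row $h$ have poles of maximal order:
\begin{equation}\label{middle}
\pi(y_{h,m-n})=\pi(y_{h,n+1})=c.
\end{equation}
Let $h\le k\le n-1$ and $l=m-k$. By Cramer's rule,
\[
y_{hl}\,Q_k=\sum_{j=l-k}^{l-1}y_{hj}\,Q_k^{(j)},
\]
where $Q_k^{(j)}\in W_k$ is obtained from $Q_k$ by replacing column $j$ with column $l$.
Since $\pi(Q_k)=\delta_k$, we get $\pi(y_{hl})\le\max_{j<l}\pi(y_{hj})$.
Using this for $l=m-h,\dots,m-n+1$, we find that $\pi(y_{hj})=c$ for some $j$ with $h<j\le m-n$.
The coordinate $y_{hj}$ belongs to the root $\ve_h+\ve_j\ge\ve_h+\ve_{m-n}$.
So $\pi(y_{h,m-n})=c$ by (G1). In type ${\tt B}_n$ this is \eqref{middle}, because $m-n=n+1$.
In type ${\tt D}_n$ we have $m-n=n$, and we repeat the argument with $v_n$ and $v_{n+1}$
interchanged. This is allowed: $B$ remains upper triangular, and $W_k$, $h$, $c$ do not change.
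Thus \eqref{middle} holds in both types.

We now apply Lemma~\ref{jac} to a second system of functions. Keep $\Delta_{ij}$ for $i\ne h$.
Replace $\Delta_{hj}$ by $y_{hj}$ for $j\ne n+1$, and replace $\Delta_{h,n+1}$ by $q_h$.
The Jacobian matrix is block triangular, with one block for each row of $\Sigma$. The block
of row $h$ has determinant $\partial q_h/\partial y_{h,n+1}=2y_{h,m-n}$.
So $a(w)+\pi(F')\ge0$, where
\[
F'=F\cdot\frac{q_h}{2y_{h,m-n}\,y_{h,n+1}}\cdot
\prod_{h<j\le m-h}\frac{y_{hj}\,\Delta_{h-1,j-1}}{\Delta_{hj}}.
\]
The minors $\Delta_{h-1,j-1}$ have no poles. Differentiating $\Delta_{hj}$ successively with
respect to $y_{i,i+j-h}$ for $i=1,\dots,h-1$ gives $y_{hj}$. Hence
$\pi(\Delta_{hj})\ge\pi(y_{hj})$ by (G2). Together with \eqref{tight}--\eqref{middle} this yields
\[
\pi(F')\le\pi(F)+c-2c<-a(w),
\]
a contradiction.

\smallskip
{\it Type ${\tt G}_2$.} Let $\al=\al_1$ be short and $\beta=\al_2$ long, so that $W_k=W(\om_k)$.
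Up to nonzero scalars,
\begin{align*}
(y_{12},y_{13},y_{14},y_{15},y_{16})&=(x_{3\al+2\beta},x_{3\al+\beta},x_{2\al+\beta},x_{\al+\beta},x_\al),\\
(y_{23},y_{24},y_{25})&=(x_{2\al+\beta},x_{\al+\beta},x_\beta).
\end{align*}
Consider the six functions
\[
y_{12},\quad y_{13},\quad y_{14},\quad M_1=y_{13}y_{24}-y_{14}y_{23},\quad
M_2=y_{14}y_{25}-y_{15}y_{24},\quad q_1.
\]
Their Jacobian matrix in the coordinates $y_{12},y_{13},y_{14},y_{15},y_{25},y_{16}$ is triangular.
Its determinant is a nonzero multiple of $y_{12}y_{13}y_{14}$. Hence $a(w)+\pi(q_1M_1M_2)\ge0$.
Since $q_1M_1M_2\in W(\om_1+2\om_2)$, this proves \eqref{star} when $\delta_1>0$.
If $\delta_1=0$, then $x_\beta$ is the only coordinate with a pole. Lemma~\ref{jac}, applied to the
coordinates themselves, gives $a(w)+\pi(x_\beta)\ge0$. Now \eqref{star} follows because
$x_\beta^2\in W(2\om_2)\subset W(2\rho)$.
\end{proof}

\section{The normality}\label{sec:normal}
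In this section $\g$ is any simple Lie algebra with $N\ge2$ which satisfies \eqref{star}.
We refer to \cite{KM} for klt and plt pairs and to \cite{La} for multiplier ideals $\cJ$.
The log discrepancy of a divisorial valuation $v$ over a smooth variety is denoted by $\mathsf A(v)$.

Let $Y$ be the blow-up of $X\times X$ along the diagonal. Its exceptional divisor is
$E=G\times^B\PP(\fa)$. Every divisor class on $Y$ has the form
\[
L(\la,\mu,d)=L_\la\boxtimes L_\mu-dE,
\]
and its space of sections is $R^d(\la,\mu)$. Restriction to $E$ is the symbol map. Put
\[
H=-K_Y-E=L(2\rho,2\rho,N).
\]

\begin{prop}\label{theta}
There is an effective $\Q$-divisor $\Theta$ on $Y$, not containing $E$, such that
$H-\Theta$ is ample and $(E,\Theta|_E)$ is klt.
\end{prop}
\begin{proof}
Let $e$ be the top degree of $W(2\rho)$. By Lemma~\ref{W}, the components $W(2\rho)_d$ are
nonzero for $0\le d\le e$. The hyperplane at infinity has $a(w)=-N$, so \eqref{star} gives $e>N$.
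Put $k=e!$, and let $\fc$ be the base ideal of $W(2k\rho)_{kN}$ on $\PP(\fa)$. We first show that
\begin{equation}\label{klt}
v(\fc)<k\,\mathsf A(v)\quad\text{for every divisorial valuation $v$ over }\PP(\fa).
\end{equation}

Choose a coordinate $x=x_\al$ which does not vanish identically on the center of $v$, and put
$m_d=\min\{v(f/x^d):f\in W(2\rho)_d\}$. Take an edge of the lower convex hull of the points
$(d,m_d)$ lying over an interval $[d_1,d_2]\ni N$. Let $c\in\Q$ be its slope and $m_*$ its
height over $N$. Extend $v$ to $\C(\fa)=\C(\PP(\fa))(x)$ by
\[
w\Big(\sum_d h_dx^d\Big)=\min_d\,(v(h_d)-cd),\qquad h_d\in\C(\PP(\fa)).
\]
This is a monomial valuation with rational weights, hence a positive multiple of a divisorial
valuation. We extend $a$ and $\delta_{2\rho}$ to such multiples by homogeneity. The volume form on $\fa$ is
$\pm x^N\,d\log x\wedge\eta$, where $\eta$ is the volume form on the chart $x\ne0$ of $\PP(\fa)$. Hence
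\[
a(w)=\mathsf A(v)-cN,\qquad \delta_{2\rho}(w)=\max_d\,(cd-m_d)=cN-m_*.
\]
So \eqref{star} says that $m_*<\mathsf A(v)$. Since $d_2-d_1$ divides $k$, there are integers
$k_1,k_2\ge0$ with $k_1+k_2=k$ and $k_1d_1+k_2d_2=kN$. The inclusion
$W(2\rho)_{d_1}^{k_1}W(2\rho)_{d_2}^{k_2}\subset W(2k\rho)_{kN}$ gives $v(\fc)\le km_*$.
This proves \eqref{klt}.

The base ideal of the restriction of $|kH|$ to $E$ is $G$-stable and restricts to $\fc$ on
the fiber over $eB$. In the trivializations of $E$ over the translates of the big cell it is
therefore the pull-back of $\fc$. By \eqref{klt} and Bertini's theorem on a log resolution,
$(E,\frac1kD_1|_E)$ is klt for a general $D_1\in|kH|$.

Since $W(2\rho)_e\ne0$, there is a divisor $D_2\in|L(2\rho,2\rho,e)|$ not containing $E$.
The class $L(2\rho,2\rho,\epsilon)$ is ample for small rational $\epsilon>0$. As
$\epsilon<N<e$, the class $H-sD_2$ is a positive multiple of it for some rational $s\in(0,1)$.
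Then $\Theta=\frac{1-\kappa}kD_1+\kappa sD_2$ has the required properties for small
rational $\kappa>0$.
\end{proof}

We recall a standard lifting lemma (compare \cite[Section 9.5]{La}).

\begin{lem}\label{lift}
Let $\Xi$ be an effective $\Q$-divisor on $Y$ not containing $E$, and let $L$ be a divisor such that
$L-K_Y-E-\Xi$ is ample. Then every section of $L|_E\otimes\cJ(E,\Xi|_E)$ extends to a section of $L$.
\end{lem}
\begin{proof}
Let $p:Y'\to Y$ be a log resolution of $(Y,E+\Xi)$, and let $E'$ be the strict transform of $E$. Put
$M=p^*L+K_{Y'/Y}-\lfloor p^*\Xi\rfloor-p^*E+E'$. The Kawamata--Viehweg theorem gives
$H^1(Y',M-E')=0$. By adjunction, the sections of $M|_{E'}$ are those of $L|_E\otimes\cJ(E,\Xi|_E)$.
They lift to $H^0(Y',M)\subset H^0(Y',p^*L+K_{Y'/Y})=H^0(Y,L)$.
\end{proof}

The Cox ring of $Y$ is the Rees algebra
\[
\cR=\bigoplus_{\la,\mu}\bigoplus_{d\in\Z}R^d(\la,\mu)\,z^{-d}\ \subset\
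\big(\C[G/U]\otimes\C[G/U]\big)[z^{\pm1}].
\]
Its quotient by $z$ is the algebra of symbols
\[
\cS=\cR/z\cR=\bigoplus_{\la,\mu}\gr R(\la,\mu)\ \subset\
\widetilde\cS=\bigoplus_{L\in\mathrm{Pic}\,Y}H^0(E,L|_E).
\]

\begin{thm}\label{normal}
The algebra $\cR$ is finitely generated. The algebra $\cS$ is a normal domain, and every
homogeneous element of $\widetilde\cS$ is a ratio of homogeneous elements of $\cS$.
\end{thm}
\begin{proof}
By inversion of adjunction \cite[Theorem 5.50]{KM}, the pair $(Y,E+\Theta)$ is plt near $E$.
Since $-(K_Y+E+\Theta)$ is ample, Nadel vanishing gives $H^1(Y,\cJ(Y,E+\Theta))=0$.
So the non-klt locus of this pair is connected, and therefore equals $E$.
It follows that $(Y,(1-\epsilon)E+\Theta)$ is a klt pair with ample anti-log-canonical class for
small $\epsilon>0$. A smooth projective variety carrying such a pair has a finitely generated Cox ring
\cite[Corollary 1.3.2]{BCHM}. This proves the first statement.

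Let $\varphi\in H^0(E,L|_E)$, and let $L_0$ be a high multiple of an ample class on $Y$.
By Serre vanishing, all sections of $L_0|_E$ and of $(L+L_0)|_E$ extend to $Y$. Writing
$\varphi=(\varphi s)/s$ with $0\ne s\in H^0(E,L_0|_E)$ proves the last statement.

The ring $\widetilde\cS$ is a normal domain, because $E$ is smooth and irreducible. The integral
closure of $\cS$ in $\widetilde\cS$ is graded. So it remains to show that a nonzero
$\varphi\in H^0(E,L|_E)$ which is integral over $\cS$ extends to $Y$. Write
\[
\varphi^k+s_1\varphi^{k-1}+\dots+s_k=0,
\]
where $s_j$ is the restriction of a section of $jL$. Put $l=2\,k!$. Some $s_j$ is nonzero, so the
restriction of $|lL|$ to $E$ has a nonzero base ideal $\fc$. For every divisorial valuation $v$ over $E$,
\[
v(\varphi)\ge\min_j\frac{v(s_j)}j\ge\frac{v(\fc)}l>\frac{v(\fc)}l+v(\Theta|_E)-\mathsf A(v),
\]
the last step because $(E,\Theta|_E)$ is klt. Thus $\varphi$ lies in the multiplier ideal of
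$\Theta|_E$ and $\fc^{1/l}$. By Bertini's theorem this ideal is $\cJ(E,\Xi|_E)$, where
$\Xi=\Theta+\frac1lD$ and $D\in|lL|$ is general. The class $L-K_Y-E-\Xi\sim_\Q H-\Theta$ is ample.
So $\varphi$ extends by Lemma~\ref{lift}.
\end{proof}

\section{The estimate on poles}\label{sec:bound}
In this section $\g$ is an arbitrary simple Lie algebra. Put $\cO=\C[[u]]$ and $\cK=\C((u))$.
The definition of $A(\la)$ bounds the growth of its elements along certain lines. We deduce from it a
bound along arbitrary arcs $y\in\fa\otimes\cK$.

\begin{prop}\label{pole}
Let $g\in G(\cK[[t]])$ satisfy $g\equiv\exp(ty)\bmod t^2$, where $y\in\g\otimes\cK$.
Let $\tau\in T(\cK)$ be such that
\[
g\tau v_{\om_i}\in V(\om_i)\otimes\cO[[t]]\qquad\text{for }i=1,\dots,n.
\]
Then $\la(\tau)f(y)\in\cO$ for every dominant $\la$ and every $f\in A(\la)$.
\end{prop}

The proof takes place on the affine flag variety. Let $LG=G(\C((t)))$, and let $\cI\supset\cI^+$ be the
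preimages of $B\supset U$ in $G(\C[[t]])$. Then $LG/\cI^+\to LG/\cI$ is a $T$-torsor.
We use the following standard facts \cite{Ku,Fa}.
\begin{itemize}
\item The map $LG\to LG/\cI$ is Zariski locally trivial.
\item For $\theta$ in the affine Weyl group, the closure of $\cI\theta\cI/\cI$ is a normal
projective variety.
\item Each of its boundary divisors is the closure of an orbit $\cI s_\beta\theta\cI/\cI$, where
$\beta$ is a positive real affine root with $\theta^{-1}\beta<0$.
\end{itemize}

\begin{proof}
Fix a strictly dominant cocharacter $\nu$ of $T$ and put $\theta=t^{-\nu}$. Let
$\Omega=\cI\theta\cI^+/\cI^+$. Its closure $\overline\Omega$ is a $T$-torsor over the Schubert variety
of $\theta$, so it is normal.

{\it Step 1: $f$ defines a function on $\Omega$.}
Write $\gamma\in\cI$ as $\gamma\equiv\exp(tx)b\bmod t^2$ with $x\in\g$ and $b\in B$, and put
\[
\tilde f(\gamma)=\la(b)f(x).
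\]
This function is right invariant under the subgroup given by $b\in U$, $x\in\fb$.
We check that this subgroup contains the stabilizer $\cI\cap\theta\cI^+\theta^{-1}$.
For a fundamental weight $\om$, the elements of $\cI^+$ fix $v_\om$ modulo $t$. Since $\nu$ is
strictly dominant, any $\gamma\in\theta\cI^+\theta^{-1}$ therefore satisfies
\[
\gamma v_\om\in(1+t\C[[t]])\,v_\om+t^2V(\om)[[t]].
\]
For $\gamma\in\cI$ these conditions force $b\in U$ and $x\in\fb$. So $\tilde f$ descends to a regular function on $\Omega$.

{\it Step 2: $\tilde f$ is regular on $\overline\Omega$.}
The positive real roots $\beta$ with $\theta^{-1}\beta<0$ correspond to the root vectors $t^kf_\al$ with
$\al>0$ and $1\le k\le\langle\al,\nu\rangle$. For such a root consider the curve
\[
c(s)=\exp(st^kf_\al)\,\al^\vee(s^{-1})\,\theta\cI^+\in\Omega,\qquad s\in\C^*.
\]
The elements $\exp(st^{-k}e_\al)$ fix the point $\theta\cI^+$. We apply the identity
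\[
\begin{pmatrix}1&s\\0&1\end{pmatrix}
\begin{pmatrix}s&0\\0&s^{-1}\end{pmatrix}
\begin{pmatrix}1&0\\-s&1\end{pmatrix}
=\begin{pmatrix}0&1\\-1&s^{-1}\end{pmatrix}
\]
in the copy of $SL_2$ attached to $\beta$. It shows that $c(s)$ converges, as $s\to\infty$, to a point
over $s_\beta\theta\cI$. For $\gamma\equiv\exp(tx)b$ in $\cI$ we have
\[
\tilde f(\gamma c(s))=\la(b)\,s^{-\pair\la\al}\cdot
\begin{cases}f(x+s\,bf_\al),&k=1,\\ f(x),&k\ge2.\end{cases}
\]
This stays bounded as $s\to\infty$, because $f\in A(\la)$. A general point of any boundary
divisor of $\overline\Omega$ has the form $\gamma c(\infty)$. So $\tilde f$ has no pole along any such divisor,
and it extends by normality.

{\it Step 3: evaluation at $g$.}
By properness, the $\cK$-point $g\theta\cI$ of the Schubert variety extends over $\cO$. A $T$-torsor over
$\cO$ is trivial, so there is $\sigma\in T(\cK)$ with $g\sigma\theta\cI^+\in\overline\Omega(\cO)$. By Step 2,
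\begin{equation}\label{sigma}
\la(\sigma)f(y)\in\cO.
\end{equation}
By local triviality we can write $g\sigma\theta=g'j$ with $g'\in G(\cO((t)))$ and $j\in\cI^+(\cK)$.
Applying this equality to $v_\om$ for a fundamental weight $\om$, we get
\[
\om(\sigma\tau^{-1})\,t^{-\langle\om,\nu\rangle}\,(g')^{-1}(g\tau v_\om)=jv_\om=v_\om+O(t).
\]
The left-hand side lies in $\om(\sigma\tau^{-1})\cdot V(\om)\otimes\cO((t))$. Comparing the
coefficients of $t^0v_\om$ gives $\om(\tau\sigma^{-1})\in\cO$. Since $\la$ is dominant, it follows that
$\la(\tau\sigma^{-1})\in\cO$. Together with \eqref{sigma} this proves the proposition.
\end{proof}

\section{Proof of Theorems A and B and applications}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{crit}]
For $\g=\mathfrak{sl}_2$ the equality of dimensions is the Clebsch--Gordan formula. So assume $N\ge2$.
Let $\varphi\in A(\la,\mu)$ be homogeneous in $y$. It is an element of $\widetilde\cS$, so by
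Theorem~\ref{normal} we can write $\varphi=s'/s$ with homogeneous $s,s'\in\cS$. Suppose that $\varphi\notin\cS$.

Since $Z=\operatorname{Spec}\cS$ is a normal variety, $\varphi$ has a pole along a prime divisor.
Choose a smooth point $o\in Z$ at which $1/\varphi$ is regular and vanishes. As $Z$ is the divisor
$z=0$ in $\operatorname{Spec}\cR$, the latter variety is smooth at $o$, and $z$ is one of a system of
local coordinates there. Take a smooth formal curve in $Z$ through $o$ and extend it in the
direction of $z$. This gives a homomorphism
\[
\psi:\cR\to\C[[u,z]]=\cO[[z]],\qquad\psi(z)=z,
\]
with reduction $\psi_0:\cS\to\cO$. Let $p\in R(\rho)$ be the highest weight coefficient of $gv_\rho$; it is
nonzero exactly on the big cell. We choose the curve so that $\psi_0(s)\ne0$ and
$\psi_0(p\otimes p)\ne0$. By the choice of $o$,
\begin{equation}\label{notin}
\psi_0(s')/\psi_0(s)\notin\cO.
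\end{equation}

Restrict $\psi$ to $\C[G/U]\otimes\C[G/U]\subset\cR$. The element $\psi(p\otimes p)$ is a unit of $\cK[[z]]$, and
$\C[G/U][p^{-1}]$ is the coordinate ring of the big cell $U^-T$ of $G/U$. So this restriction is
evaluation at a pair of elements $\gamma_1,\gamma_2\in G(\cK[[z]])$, defined up to right multiplication by $U$. We have
$\gamma_jv_{\om_i}\in V(\om_i)\otimes\cO[[z]]$. A section vanishing on the diagonal lies in $z\cR$, and such
sections cut out the diagonal. Hence $\gamma_1(0)B=\gamma_2(0)B$. Since $X(\cK)=X(\cO)$, this point is
$g_0B$ for some $g_0\in G(\cO)$. We may therefore write, for $j=1,2$,
\[
\gamma_j=g_0\,g_j\,\tau_j,\qquad \tau_j\in T(\cK),\qquad g_j\equiv\exp(zy_j)\bmod z^2.
\]
Each pair $(g_j,\tau_j)$ satisfies the hypothesis of Proposition~\ref{pole}, with $t=z$.

For $\Phi\in R^d(\la',\mu')$ the definition of the symbol gives
\[
\psi_0(\sigma_d\Phi)=z^{-d}\Phi(\gamma_1,\gamma_2)\big|_{z=0}
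=\la'(\tau_1)\,\mu'(\tau_2)\,\sigma_d\Phi(g_0,y_1-y_2).
\]
Applying this to $s$ and $s'$, we obtain
\begin{equation}\label{value}
\psi_0(s')/\psi_0(s)=\la(\tau_1)\,\mu(\tau_2)\,\varphi(g_0,y_1-y_2).
\end{equation}
Since $\varphi\in A(\la,\mu)$, the function $(g,y,y')\mapsto\varphi(g,y-y')$ belongs to
$\C[G]\otimes A(\la)\otimes A(\mu)$. By Proposition~\ref{pole}, the right-hand side of \eqref{value}
lies in $\cO$. This contradicts \eqref{notin}.
\end{proof}

The remaining arguments use only the equality $\gr R(\la,\mu)=A(\la,\mu)$. They apply to every $\g$
satisfying \eqref{star}, and so, by Theorem~\ref{ineq}, to the classical types and to ${\tt G}_2$.

\begin{proof}[Proof of Theorem A]
Let $f\in A(\la)$ be homogeneous of degree $d$. The $B$-module $A(\la)_d$ defines a homogeneous
subbundle $\mathcal A\subset S^d\Omega_X$. Take $\mu=\la+k\rho$ with $k$ so large that
$\mathcal A\otimes L_{\la+\mu}$ is globally generated. Then $f=\varphi(1,\cdot)$ for a section $\varphi$ of this
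bundle. Since $A(\la)\subset A(\mu)$, we have $\varphi\in A(\la,\mu)=\gr R(\la,\mu)$. By \eqref{restr},
$f\in\gr R(\la)$. So $A(\la)=\gr R(\la)=I(\la)^\perp$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem B]
The operators $xt$, $x(t-c_1)$ and $x(t-c_2)$ induce the same operator of degree one on the fusion
product. The last two act on a single tensor factor, and $x(t-c_1)(t-c_2)$ acts by zero.
Hence $v_\la\otimes v_\mu$ satisfies the defining relations of $F(\la,\mu)$, and we get a graded surjection
$F(\la,\mu)\to V(\la)*V(\mu)$.

The module $F(\la,\mu)$ is $\g$-integrable, and it is generated over $\g$ by the finite-dimensional
space $S(\n^-t)v$. So it is a finite-dimensional $G$-module. To $\ell\in F(\la,\mu)^*$ we attach the function
\[
\varphi(g,y)=\ell\big(g\exp(yt)v\big).
\]
Since $\g t$ acts by commuting operators and $\fb t$ kills $v$, it depends only on the class of
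$y$ in $\fa$. It satisfies \eqref{equiv}. The relations for the $f_\al t$ and their $B$-translates show
that $\varphi\in A(\la,\mu)$. The map $\ell\mapsto\varphi$ is injective, because the vectors $g\exp(yt)v$
span $F(\la,\mu)$. Therefore
\[
\dim F(\la,\mu)\le\dim A(\la,\mu)=\dim\gr R(\la,\mu)=\dim V(\la)\otimes V(\mu),
\]
and the surjection is an isomorphism.
\end{proof}

Under the hypotheses of the Corollary in the Introduction, the generator of $F(\la,\mu)$ satisfies
the defining relations of $F(\la',\mu')$. So the Corollary follows from Theorem B.
We close with a consequence for the degenerate coordinate ring of the flag variety.

\begin{cor}
In the classical types and in type ${\tt G}_2$, the algebra $\bigoplus_\la(\gr V(\la))^*$ is a finitely
generated normal domain.
\end{cor}
\begin{proof}
By Theorem A this algebra is $\bigoplus_\la A(\la)e^\la\subset\C[\fa\times T]$. The proof of Theorem A
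shows that $\cS$ maps onto it by $\varphi\mapsto\varphi(1,\cdot)e^\la$, where $\varphi\in\gr R(\la,\mu)$.
So it is finitely generated. For $\al>0$ and $b\in B$, the rule
$fe^\la\mapsto\pair\la\al-\deg_sf(y+s\,bf_\al)$, with $y$ generic, defines a valuation on $\C[\fa\times T]$.
Our algebra consists of the elements on which all these valuations are nonnegative. Hence it is normal.
\end{proof}

\end{document}
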